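\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\kat}{\mathcal C}
\newcommand{\ind}{\widehat{\mathcal C}}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\Sc}{\mathcal S}
\newcommand{\KK}{\mathbb K}
\newcommand{\NN}{\mathbb N}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}

\newenvironment{bew}{\noindent Proof:}{\hfill$\Box$\medskip}
\newtheorem{de}{Definition}
\newtheorem{bem}{Remark}
\newtheorem{satz}{Proposition}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{kor}[satz]{Corollary}
\newtheorem{theo}[satz]{Theorem}
\title{Reconstruction of Hopf Algebras without Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
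\maketitle

\begin{abstract}
Every fusion category in characteristic zero, once its objects are given a positive integer degree, is a full tensor subcategory of the modules over an ordinary Hopf algebra. Its fusion rules and $6j$-symbols are thus exactly those of a family of infinite dimensional irreducible representations. For a unitary category the Hopf algebra belongs to a compact quantum group and acts on Hilbert spaces, and a unitary braiding becomes a unitary solution of the Yang--Baxter equation.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The superselection sectors of a rational quantum field theory form a fusion category $\kat$. One would like to regard its simple objects as irreducible representations of a quantum group. Finite dimensional representations of a Hopf algebra cannot do this unless all Frobenius--Perron dimensions are integers.

The known remedies weaken the axioms. H\"aring \cite{haring} realized every braided fusion category by a weak quasi Hopf algebra in the sense of Mack and Schomerus \cite{ms}. Hayashi \cite{hayashi} and Ostrik \cite{ostrik} realized every fusion category by a weak Hopf algebra. Both allow $\Delta(1)\neq1\otimes1$, so the product of two representations is a truncation of their tensor product.

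We show that all Hopf algebra axioms can be kept if the representations are infinite dimensional and carry a degree. For every $\kat$ there is a Hopf algebra $H$ with pairwise inequivalent irreducible representations $V_{n,a}$, where $n\ge1$ and $a$ is simple, such that
\begin{equation}\label{fusion}
V_{m,a}\otimes V_{n,b}\;\cong\;\bigoplus_{a'}\Mor(a',a\otimes b)\otimes V_{m+n,a'} .
\end{equation}
The left side is the full tensor product, and the Racah coefficients of these decompositions are the $6j$-symbols of $\kat$ (Theorem \ref{main}). If $\kat$ is unitary, $H$ is the Hopf $*$-algebra of a compact quantum group. For the Fibonacci category, for instance, $V_{1,\tau}\otimes V_{1,\tau}\cong V_{2,1}\oplus V_{2,\tau}$. In general neither the degree nor the infinite dimension can be avoided (section \ref{sharp}).

The proof has two steps. The first produces vector spaces satisfying (\ref{fusion}) associatively. It is short and uses an idea that is not ours: a regular object absorbs all others. This idea goes back at least to \cite{mt} and the work cited there. Evans and Jones \cite{ej} realized integral categories on spin chains, and Bunner and Jones \cite{bj} extended this to all unitary fusion categories by using infinite dimensional sites. Closest to our first step is Galindo's construction \cite{galindo} of finite dimensional Yang--Baxter operators for weakly integral objects.

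The first step gives no antipode, because the spaces have no duals. The second step, which is the main work, supplies one. We enlarge the spaces infinitely often, each time adding or extending a symmetry, until the symmetries form a Hopf algebra that acts irreducibly on every $V_{n,a}$.

\section{Fusion Categories and Factorizations}

\subsection{Definitions}

Let $\kat$ be a strict fusion category \cite{egno} over an algebraically closed field $\KK$ of characteristic zero, and let $\nabla$ be a set of representatives of its simple objects. We write $X^\vee$ for duals and $f^*$ for adjoints. Two cases are treated together.

In the {\bf algebraic case} a {\bf space} is a vector space of at most countable dimension. All linear maps are allowed, and an embedding is an injection.

In the {\bf unitary case} $\KK=\mathbb C$ and $\kat$ is unitary. A space is then an inner product space of at most countable linear dimension, and only maps that have an adjoint are allowed. Isomorphisms are unitary, embeddings are isometric and direct sums are orthogonal. Completions are taken only in statements about density and in section \ref{rec}.

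In both cases embeddings have complements, and any two infinite dimensional spaces are isomorphic. The category of spaces is denoted by $\V$.

Let $\ind$ be the monoidal category of sums $M=\bigoplus_{a\in\nabla}a\otimes M_a$ with $M_a\in\V$. A {\bf functor} between the categories $\V$ and $\ind$ will always be given by a finite matrix of spaces, so natural transformations are matrices of maps. A functor is {\bf large} if all its entries are infinite dimensional. Two large functors with the same source and target are isomorphic.

Juxtaposition denotes composition of functors and horizontal composition of transformations, and $\circ$ denotes vertical composition. A space $W$ is identified with the functor $W\otimes-$ on $\V$, and $X\in\kat$ with the functor $X\otimes-$ on $\ind$.

A {\bf module functor} is a functor $D:\ind\to\ind$ together with an isomorphism $D\cong-\otimes M$ for some $M\in\ind$. The $M_a$ are its multiplicity spaces. A {\bf module morphism} is a transformation induced by a morphism $M\to M'$. Module functors are closed under composition, countable sums and complements. Those with $M\in\kat$ form a fusion category $\kat'$, namely $\kat$ with the reversed tensor product. Associativity gives isomorphisms
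\[
e_X:DX\to XD\qquad(X\in\kat).
\]
They are multiplicative in $X$ and in $D$, and natural for morphisms of $X$ and for module morphisms of $D$.

If all $M_a$ are infinite dimensional, then $-\otimes M$ is large. Hence {\em every large functor $\ind\to\ind$ admits a module structure}.

\begin{de}
The category $\kat[\NN]$ consists of the finite direct sums of a unit object $(0,1)$ and of objects $(n,X)$ with $n\ge1$, $X\in\kat$, where
\[
\Mor((m,X),(n,Y))=\delta_{m,n}\Mor(X,Y),\qquad (m,X)\otimes(n,Y)=(m+n,X\otimes Y).
\]
A {\bf graded tensor functor} is a tensor functor $\kat[\NN]\to\V$. It consists of linear functors $F_n:\kat\to\V$, $n\geq 1$, and associative natural isomorphisms
\[
c:F_m(X)\otimes F_n(Y)\to F_{m+n}(X\otimes Y).
\]
\end{de}

\subsection{Construction of Graded Tensor Functors}

\begin{de}
A {\bf factorization} is a pair of large functors $A:\ind\to\V$, $B:\V\to\ind$ with a module structure on $E:=BA$. An {\bf extension} of it is a factorization $(A',B')$ with embeddings $A\subset A'$, $B\subset B'$ such that $E\subset E'=B'A'$ is a module morphism.
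\end{de}

Factorizations exist because $BA$ is large whenever $A$ and $B$ are. The union of a sequence of extensions is a factorization. Endomorphisms of $E$ are always understood to be module morphisms.

\begin{lemma}\label{fill}
Let $(A,B)$ be a factorization, let $A\subset A'$ and $B\subset B'$, and let $D$ be a module functor. Suppose the inclusion of $E$ extends to an embedding $E\oplus D\to B'A'$. After adding large summands to $A'$ and $B'$, there is a module structure on $B'A'$ for which this embedding is a module morphism.
\end{lemma}
\begin{bew}
The added summands make the complement of the image large. Give this complement any module structure.
\end{bew}

\begin{satz}\label{functor}
Every factorization defines a graded tensor functor
\[
F_n(X):=AXE^{n-1}B ,
\]
and $F_n(X)$ is infinite dimensional for $X\ne0$.
\end{satz}
\begin{bew}
Since $BA=E$ we have $F_m(X)\otimes F_n(Y)=AXE^mYE^{n-1}B$. Define $c$ by applying $e_Y:E^mY\to YE^m$. It is associative because $e$ is multiplicative in both variables. The last claim holds because $A$ and $B$ are large.
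\end{bew}

\subsection{Crossings and Symmetries}

The following notion is a variant of the $L$-operators of \cite{frt}.

\begin{de}
A {\bf crossing} $L=(W,Z,\alpha,\beta)$ of $(A,B)$ consists of a finite dimensional space $W$, an object $Z\in\kat'$ and isomorphisms $\alpha:AZ\to WA$, $\beta:BW\to ZB$ such that
\[
\gamma:=(\beta A)\circ(B\alpha):EZ\to ZE
\]
is a module morphism. A morphism of crossings is a pair of a linear map $W\to W'$ and a module morphism $Z\to Z'$ that commutes with $\alpha$ and $\beta$.
\end{de}

Crossings have direct sums and the tensor product
\[
L\otimes L'=\bigl(WW',\,ZZ',\,(W\alpha')\circ(\alpha Z'),\,(Z\beta')\circ(\beta W')\bigr),
\]
whose $\gamma$ is $(Z\gamma')\circ(\gamma Z')$. For an automorphism $u$ of $Z$ in $\kat'$, the {\bf twist} $L_u$ is the crossing in which $\alpha$ is replaced by $\alpha\circ(Au)$. This replaces $\gamma$ by $\gamma\circ(Eu)$.

A crossing is {\bf plain} if $Z=W\otimes\id$. Then $\alpha,\beta,\gamma$ are matrices with {\bf entries} in $\End A$, $\End B$, $\End E$, and $\gamma_{ij}=\sum_k\beta_{ik}\alpha_{kj}$.

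Let $\F$ be a rigid tensor category with tensor functors $U\mapsto W_U\in\V$ and $U\mapsto Z_U\in\kat'$. We write $U$ for both $W_U$ and $Z_U$; the position in a formula decides which is meant. An {\bf $\F$-functor} is a functor $P$ with natural isomorphisms $\pi_U:PU\to UP$ such that $\pi_{UV}=(U\pi_V)\circ(\pi_UV)$. A composite $PP'$ of $\F$-functors is an $\F$-functor by $(\pi_UP')\circ(P\pi'_U)$.

A {\bf symmetry} of $(A,B)$ is a pair of $\F$-functor structures on $A$ and $B$ such that all $\pi_U:EU\to UE$ are module morphisms. Thus it is a tensor functor from $\F$ to crossings. We use four types, of which the last three consist of plain crossings.

\medskip\noindent{\bf Type (a).} Here $\F=\Rep SL_2$, or $\Rep SU_q(2)$ in the unitary case, and the image $Z$ of the fundamental representation contains every simple object of $\kat'$.

To see that such a functor $\F\to\kat'$ exists, let $D$ be the sum of the simple objects of $\kat'$. The category $\Rep SL_2$ is freely generated, up to sums and summands, by a self-dual object with loop value $-2$. Now $D\oplus D^\vee$ is self-dual, and $1\oplus1$ has self-dualities with every loop value $t+t^{-1}$. So $Z=D\oplus D^\vee\oplus1\oplus1$ will do.

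In the unitary case take $Z=D\oplus D^\vee$. It has a standard solution $r:1\to ZZ$ of the conjugate equations with $(r^*Z)\circ(Zr)=\id$. By \cite[\S2.5]{nt} the pair $(Z,r)$ is the image of the fundamental representation and its self-duality under a unitary tensor functor from $\Rep SU_q(2)$, where $q+q^{-1}=-d(Z)$.

\medskip\noindent{\bf Type (b)} (unitary case). Here $\F=\Rep U(1)$. A symmetry is a pair of unitaries on $A$ and $B$ that induces a module morphism on $E$.

\medskip\noindent{\bf Type (c)} (unitary case). Here $\F=\Rep G$ for a nontrivial finite group $G$. A symmetry is a pair of $G$-gradings of $A$ and $B$ such that the projections onto $E_g=\bigoplus_{hk=g}B_hA_k$ are module morphisms. One has $\pi_U=\sum_gU(g)\otimes p_g$, where the $p_g$ are the grading projections.

\medskip\noindent{\bf Type (d)} (algebraic case). Consider the free algebra on $x_1,\dots,x_N$, $y_1,\dots,y_N$, $z$, with $x_i,y_i$ primitive and $\Delta z=z\otimes1+\sum_ix_i\otimes y_i+1\otimes z$. It is a connected graded Hopf algebra, and $\F$ is its category of finite dimensional comodules. A symmetry assigns to each generator $u$ maps $u^A\in\End A$ and $u^B\in\End B$ such that
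\begin{equation}\label{typed}
\begin{gathered}
x_i^E=x_i^BA+Bx_i^A,\qquad y_i^E=y_i^BA+By_i^A,\\
z^E=z^BA+\textstyle\sum_ix_i^By_i^A+Bz^A
\end{gathered}
\end{equation}
are module morphisms.

\subsection{Construction of Symmetries}

We first treat the semisimple types (a)--(c). For simple $U\in\F$ fix an evaluation $\ev_U:U^\vee U\to1$, with $\ev_1=\id$. In the unitary case take $\ev_U=d(U)^{1/2}r_U^*$, where $r_U$ is a standard solution. For an $\F$-functor $P$ put
\[
m_U:=(\ev_UP)\circ(U^\vee\pi_U):U^\vee PU\to P .
\]
For any functor $P_0$ put $\Ind P_0:=\bigoplus_UU^\vee P_0U$, summed over the simple objects. Call $P_0\subset P$ a {\bf basis} if $m=\bigoplus m_U:\Ind P_0\to P$ is an isomorphism.

The next lemma is a form of the regular half-braiding \cite{ny} and of Fell absorption.

\begin{lemma}\label{regular}
(i) $\Ind P_0$ is an $\F$-functor with basis $P_0$. If $P_0$ is a module functor, so is $\Ind P_0$, and its $\pi_V$ are module morphisms.

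(ii) If $P_0$ is a basis of $P$, then $m$ is an isomorphism of $\F$-functors.

(iii) In that case, for any composable $\F$-functor $P'$, the functor $P_0P'$ is a basis of $PP'$, and $P'P_0$ is a basis of $P'P$.
\end{lemma}
\begin{bew}
Decompose $\id_{UV}=\sum t\circ t^\dagger$ with embeddings $t:U'\to UV$ of simple objects and the corresponding projections $t^\dagger$. Define $\tilde t:U^\vee\to VU'^\vee$ by
\[
(V\ev_{U'})\circ(\tilde tU')=(\ev_UV)\circ(U^\vee t).
\]
By Frobenius reciprocity, for fixed $U'$ the $\tilde t$ decompose $VU'^\vee$ into simple objects. In the unitary case they are orthonormal, by our normalization of $\ev$. Hence $\pi_V:=\sum\tilde tP_0t^\dagger$ is an isomorphism $(\Ind P_0)V\to V\Ind P_0$.

Since $t\mapsto\tilde t$ is linear, $\pi_V$ is independent of the decomposition, and it is natural in $V$. It is multiplicative because the transform of $(tV')\circ t'$ is $(V\tilde t')\circ\tilde t$. The duality equations show that the resulting $m$ is the identity. This gives (i).

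Inserting $\pi_{UV}=\sum(tP)\circ\pi_{U'}\circ(Pt^\dagger)$ gives
\[
\pi_V\circ(m_UV)=(\ev_UVP)\circ(U^\vee\pi_{UV})=\sum(Vm_{U'})\circ(\tilde tPt^\dagger),
\]
which is (ii). Part (iii) follows from
\[
m_U^{PP'}=(m_UP')\circ(U^\vee P\pi'_U),\qquad
m_U^{P'P}=(P'm_U)\circ\bigl((\pi'_{U^\vee})^{-1}PU\bigr).
\]
The second formula uses naturality of $\pi'$ with respect to $\ev_U$.
\end{bew}

\begin{lemma}\label{extend}
Let $(A,B)$ be a factorization, or zero, with a symmetry of type (a), (b) or (c). Every extension $(A',B')$ has an extension $(A'',B'')$ to which the symmetry extends. Moreover, for $P=A,B,E$, the complement of $P$ in $P''$ is an $\F$-functor with a basis that contains the complement of $P$ in $P'$.
\end{lemma}
\begin{bew}
Write $A'=A\oplus A_1$ and $B'=B\oplus B_1$. By Lemma \ref{fill} we may assume that $A_1$ and $B_1$ are large. Put
\[
A''=A\oplus\Ind A_1=A'\oplus A_2,\qquad B''=B\oplus\Ind B_1 .
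\]
Then $B''A''=E\oplus Q$ with $Q=(\Ind B_1)A''\oplus B\Ind A_1$. By Lemma \ref{regular}(iii), $Q$ has the basis $(B_1A'\oplus BA_1)\oplus B_1A_2$.

Let $E_1$ be a module complement of $E$ in $E'$. In the unitary case $E_1=B_1A'\oplus BA_1$. In the algebraic case these two agree modulo $E$. In both cases, therefore, the inclusion of $E$ and the map $m$ give an isomorphism
\[
E\oplus\Ind(E_1\oplus B_1A_2)\to B''A''.
\]
It respects the $\pi_V$ by the computation in Lemma \ref{regular}(ii), and it is the inclusion on $E\oplus E_1$.

The functor $B_1A_2$ is large, so we may give it a module structure. By Lemma \ref{regular}(i) the left side is then a module functor whose $\pi_V$ are module morphisms. Transport this structure to $B''A''$.
\end{bew}

The next two lemmas produce symmetries with a prescribed entry. The first uses Naimark's dilation of a positive operator valued measure.

\begin{lemma}[Unitary case]\label{dilate}
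Let $P$ be one of $A,B,E$, and let $f\in\End P$ have finite rank. Some extension of $(A,B)$ has a symmetry of type (c) with an entry whose compression to $P$ is a nonzero multiple of $f$.
\end{lemma}
\begin{bew}
Choose $x_i\in\End B$ and $y_i\in\End A$ of finite rank, $1\le i\le N$, as follows. If $P=E$, require $\sum x_iy_i=f$. This is possible because $f$ is a finite sum of maps $|\xi\rangle\langle\eta|$ with $\xi,\eta$ in algebraic tensor products. If $P=A$ or $P=B$, take $N=1$ and $(x_1,y_1)=(0,f)$ or $(f,0)$ respectively. In each case $\varphi=\sum x_iy_i$ is a module morphism.

Take a finite group $G$ with an irreducible unitary representation $\sigma$ of dimension $\ell=N+2$ that is not equivalent to $\bar\sigma$, for example the Heisenberg group over $\mathbb Z/\ell$. Index a basis of $\sigma$ by $0,1,\dots,N,\infty$. For small $\epsilon>0$ the operators
\begin{align*}
Q^B_g&=|G|^{-1}\Bigl(1+\epsilon\ell\sum_i\bigl(\overline{\sigma_{0i}(g)}\,x_i+\sigma_{0i}(g)\,x_i^*\bigr)\Bigr),\\
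Q^A_g&=|G|^{-1}\Bigl(1+\epsilon\ell\sum_i\bigl(\overline{\sigma_{i\infty}(g)}\,y_i+\sigma_{i\infty}(g)\,y_i^*\bigr)\Bigr)
\end{align*}
are positive and invertible. Schur orthogonality gives $\sum_gQ^A_g=1$, $\sum_gQ^B_g=1$ and
\[
Q^E_g:=\sum_{hk=g}Q^B_hQ^A_k=|G|^{-1}\Bigl(1+\epsilon^2\ell\bigl(\overline{\sigma_{0\infty}(g)}\,\varphi+\sigma_{0\infty}(g)\,\varphi^*\bigr)\Bigr).
\]
So $Q^E_g$ is a module morphism. All these operators are scalar up to finite rank, hence their powers $\pm1/2$ are polynomials in them.

Let $A'=\bigoplus_{g\in G}A$ and $B'=\bigoplus_{g\in G}B$ with their evident gradings. Embed $A$ by the isometry $v_A=((Q^A_g)^{1/2})_g$, and $B$ by the analogous $v_B$. The degree $g$ component $w_g:E\to(B'A')_g=E^{\oplus|G|}$ of $v_Bv_A$ satisfies $w_g^*\circ w_g=Q^E_g$. Hence $j_g=w_g\circ(Q_g^E)^{-1/2}$ is an embedding. Each of the $|G|$ components of $w_g$ is invertible, so the complement $\ker w_g^*$ is large.

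Give the image of $j_g$ the module structure of $E$, and give its complement any module structure. Then the grading projections of $B'A'$ are module morphisms, and so is $v_Bv_A=\sum_gj_g\circ(Q^E_g)^{1/2}$. We have obtained an extension with a symmetry of type (c).

The entry $\sum_g\sigma_{ij}(g)p_g$ compresses to $\sum_g\sigma_{ij}(g)Q_g^P$. This is $\epsilon x_1$ for $P=B$ and $(i,j)=(0,1)$. It is $\epsilon y_1$ for $P=A$ and $(1,\infty)$, and $\epsilon^2\varphi$ for $P=E$ and $(0,\infty)$.
\end{bew}

\begin{lemma}[Algebraic case]\label{unipotent}
(i) If $(A,B)$ has a symmetry of type (d), every extension of $(A,B)$ has an extension to which this symmetry extends.

(ii) Let $P$ be one of $A,B,E$ and let $f\in\End P$. Let $P_0\subset P$ be a finite dimensional subfunctor, a module subfunctor if $P=E$. Some extension has a symmetry of type (d) with $z^P=f$ on $P_0$.
\end{lemma}
\begin{bew}
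A {\em partial symmetry} from $(A,B)$ to an extension $(A',B')$ is a family of maps $u^A:A\to A'$, $u^B:B\to B'$ such that the maps $u^E:E\to E'$ in (\ref{typed}) are module morphisms. We claim that it extends to a partial symmetry from $(A',B')$ to some $(A'',B'')$. Iterating and taking the union then gives a symmetry, which proves (i).

Write $A'=A\oplus A_1$ and $B'=B\oplus B_1$. Form $A''$ by adding to $A'$ a new copy $A_1^u$ of $A_1$ for each generator $u$, and let $u^A$ map $A_1$ identically onto $A_1^u$. Do the same for $B$.

Suppose $\sum_uu^E(\xi_u)\in E'$ with $\xi_u\in E'$. Projecting to $B_1^zA''$ shows that $\xi_z$ has no component in $B_1A'$. Projecting next to $B_1^{x_i}A''$ and $B_1^{y_i}A''$ shows the same for the other $\xi_u$. Projecting to $B''A_1^z$, and then to the other $B''A_1^u$, removes the components in $BA_1$. Hence all $\xi_u$ lie in $E$.

So if $E_1$ is a module complement of $E$ in $E'$, the $u^E$ define an embedding $E'\oplus\bigoplus_uE_1\to B''A''$. Lemma \ref{fill} proves the claim.

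For (ii) it now suffices to find a suitable partial symmetry. Put $z^A=f$ if $P=A$ and $z^B=f$ if $P=B$, and let these maps be zero otherwise. Put $D=P_0$, $\varphi=f$ if $P=E$, and $D=0$, $\varphi=0$ otherwise. Product functionals separate the points of $BA$. So there is a linear idempotent $p$ of $BA$ with image $D$ that is a finite sum of products of endomorphisms of $B$ and of $A$.

Let $\iota_A,\iota_B$ map $A,B$ onto new copies $A^\iota,B^\iota$. We can write
\[
\varphi\circ p+(\iota_B\iota_A)\circ(1-p)=\sum_{i=1}^Nx_i^By_i^A
\]
with $x_i^B:B\to B\oplus B^\iota$ and $y_i^A:A\to A\oplus A^\iota$. Let $x_i^A$ and $y_i^B$ map onto further new copies $A^i$ and $B^i$. Let $A',B'$ be the sums of all copies.

On $D$ we have $z^E=\varphi$. Let $D'$ be a module complement of $D$ in $E$. The inclusion of $E$, the maps $x_i^E,y_i^E$, and $z^E|_{D'}$ define a map
\[
E\oplus E^{\oplus2N}\oplus D'\to B'A'.
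\]
It is injective, as one sees by projecting to $BA^i$, $B^iA$ and $B^\iota A^\iota$. Lemma \ref{fill} yields the partial symmetry.
\end{bew}

In the algebraic case a set of operators is {\bf dense} if every operator agrees with one of them on any given finite dimensional subspace. In the unitary case it means strongly dense in the bounded operators on the completion.

\begin{satz}\label{saturated}
Let $(A_0,B_0)$ be a factorization such that all multiplicity spaces of $E_0$ are infinite dimensional. It has an extension $(A,B)$ with a family of symmetries such that, for $P=A,B,E$:

(i) one symmetry has type (a), and its maps $m_U:U^\vee P_0U\to P$ are embeddings;

(ii) the entries of the others generate a dense subalgebra of $\End P$.
\end{satz}
\begin{bew}
Lemma \ref{extend}, applied to $0\subset(A_0,B_0)$, gives $(A_1,B_1)$ with a symmetry as in (i). We continue with a sequence of extensions $(A_k,B_k)$. At each stage choose bases, orthonormal in the unitary case, of the entries of $A_k$ and $B_k$ and of the multiplicity spaces of $E_k$. In the unitary case also add to the family the symmetry of type (b) given by the identity maps of $A_k$ and $B_k$.

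Stage $k$ creates countably many tasks:
\begin{itemize}
\item For each symmetry introduced so far, extend it by Lemma \ref{extend} or \ref{unipotent}(i).
\item For each $P$ and each matrix unit $f\in\End P_k$, apply Lemma \ref{dilate}. In the algebraic case apply instead Lemma \ref{unipotent}(ii), once for each subfunctor spanned by finitely many basis vectors.
\end{itemize}
Matrix units of $E_k$ have finite rank because $\nabla$ is finite. Carry out one task per step, in an order that reaches every task. Each task is applied to the current stage, with $f$ extended by zero. Let $(A,B)$ be the union. Every symmetry is extended infinitely often, so it is defined on $(A,B)$.

In the algebraic case (ii) is now clear. In the unitary case consider the symmetry of type (b) introduced at stage $l$. Its unitary is the identity on $P_l$ and, by Lemma \ref{extend}, a sum of bilateral shifts on the complement. The averages of its powers converge strongly to the projection onto $P_l$. Hence the closure in (ii) contains the compressions of all entries to all $P_l$. It therefore contains all matrix units.
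\end{bew}

\section{Reconstruction Theorems}\label{rec}

We use Tannaka--Krein reconstruction in the following form \cite{ulbrich,js}. Let $\Sc$ be an essentially small monoidal category with left and right duals, and let $L\mapsto W_L$ be a monoidal functor to finite dimensional vector spaces. Then the matrix coefficients $h^L_{ij}$ span a Hopf algebra $H$ with bijective antipode and
\[
\Delta h^L_{ij}=\sum_kh^L_{ik}\otimes h^L_{kj}.
\]
We order its multiplication so that an $H$-module is a vector space $V$ with isomorphisms $VW_L\to W_LV$ that are natural and multiplicative in $L$. If $\Sc$ is a $C^*$-tensor category with simple unit and the functor is unitary, then $H$ is the Hopf $*$-algebra of a compact quantum group, and unitary families give $*$-representations \cite{woronowicz}.

The category $\kat[\NN]$ has no duals, so we apply this theorem to crossings. Fix $(A,B)$ as in Proposition \ref{saturated} and $F$ as in Proposition \ref{functor}. In the unitary case all spaces are completed from now on.

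Let $\Sc$ be the full category of crossings generated under sums, tensor products and twists by the trivial crossing, the fundamental crossing of type (a), and all crossings of the other symmetries.

\begin{lemma}
$\Sc$ has left and right duals. In the unitary case it is a rigid $C^*$-tensor category with simple unit.
\end{lemma}
\begin{bew}
The generators have duals because symmetries are tensor functors. Duals pass to sums and tensor products. Suppose an evaluation and a coevaluation exhibit $L^\vee$ as a dual of $L$. Their $Z$-components are invariant under $u$ together with $u'=(u^\vee)^{-1}$. So the same maps exhibit $(L^\vee)_{u'}$ as a dual of $L_u$.

In the unitary case $u'$ must also be unitary. This holds if the $Z$-components form a standard solution. They do for the generators, and this property passes to sums, products and twists.

Adjoints of morphisms are morphisms because $\alpha$ and $\beta$ are unitary. An endomorphism of the trivial crossing is a pair of equal scalars.
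\end{bew}

Let $H$ be the Hopf algebra of $\Sc$ and the functor $L\mapsto W$.

\begin{lemma}\label{modules}
The $F_n(X)$ are $H$-modules, and the maps $F_n(f)$ and $c$ are $H$-linear.
\end{lemma}
\begin{bew}
$A$, $B$ and $E$ are $\Sc$-functors. So is $X\in\kat$, by $e_X^{-1}:XZ\to ZX$. Hence the composite $F_n(X)$ is an $\Sc$-functor, that is, an $H$-module. Explicitly, $L$ acts by
\begin{equation}\label{action}
\begin{aligned}
AXE^{n-1}BW&\xrightarrow{\ \beta\ }AXE^{n-1}ZB\xrightarrow{\gamma,\dots,\gamma}AXZE^{n-1}B\\
&\xrightarrow{e_X^{-1}}AZXE^{n-1}B\xrightarrow{\ \alpha\ }WAXE^{n-1}B .
\end{aligned}
\end{equation}
This is natural in $X$. The iterate $E^mZ\to ZE^m$ of $\gamma$ is a module morphism, so $e_Y$ is natural for it. This says exactly that $e_Y:E^mY\to YE^m$ is a morphism of $\Sc$-functors. Hence $c$ is $H$-linear.
\end{bew}

It remains to show that there are no other intertwiners. Fix $n$ and put $T_0=A$, $T_1=\dots=T_{n-1}=E$, $T_n=B$. Let $S_1,\dots,S_n$ be simple objects of $\kat'$, and let $S_0=S_{n+1}=\KK$.

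A {\bf rung} is a transformation $f_i:T_iS_{i+1}\to S_iT_i$, required to be a module morphism for $0<i<n$. Substituting rungs $f_n,\dots,f_0$ for $\beta,\gamma,\dots,\gamma,\alpha$ in (\ref{action}) gives the {\bf ladder}
\[
\Lambda(f_0,\dots,f_n)\in\Nat(F_n,F_n)=\bigoplus_{a\in\nabla}\End F_n(a).
\]
A rung is a {\bf coefficient} of a crossing $L$ if $f_i=(k_iT_i)\circ\pi\circ(T_ij_i)$. Here $\pi$ is $\alpha$, $\gamma$ or $\beta$, and $j_i:S_{i+1}\to Z$, $k_i:Z\to S_i$ are morphisms. At the two ends $W$ takes the place of $Z$.

\begin{lemma}\label{ladder}
If each $f_i$ is a coefficient of some $L_i\in\Sc$, then $\Lambda(f_0,\dots,f_n)$ is the action of an element of $H$.
\end{lemma}
\begin{bew}
Let $L=L_0\oplus\dots\oplus L_n$. The action (\ref{action}) of $L_u$ arises from that of $L$ by inserting $u$ before each $\gamma$ and before $\alpha$. Its matrix entries are therefore polynomial functions of $u\in\End Z$, with values in a finite dimensional subspace of $\Nat(F_n,F_n)$.

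They lie in the image of $H$ when $u$ is an automorphism. The automorphisms, unitary ones in the unitary case, are Zariski dense in $\End Z$. So the entries lie in the image of $H$ for all $u$.

Take for $u$ the sum of the maps $j_{i-1}\circ k_i:Z_i\to S_i\to Z_{i-1}$, $1\le i\le n$. The entry between $j_n:\KK\to W_n$ and $k_0:W_0\to\KK$ is the required ladder.
\end{bew}

\begin{lemma}\label{dense}
The image of $H$ is dense in $\Nat(F_n,F_n)$.
\end{lemma}
\begin{bew}
Let $\overline H$ be the closure of the image. It is an algebra.

First take all $S_i$ trivial. Let one rung be an entry of a plain crossing and the others identities. Lemma \ref{ladder} and Proposition \ref{saturated}(ii) show that $\overline H$ contains the action of $\End T_i$ in position $i$. Hence it contains $\Lambda(g_0,\dots,g_n)$ for all $g_i\in\End T_i$.

Next let $f:TS'\to ST$ be any rung. It is determined by
\[
\hat f=(\ev_ST)\circ(S^\vee f):S^\vee TS'\to T.
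\]
The fundamental object $U$ of type (a) contains $S$ and $S'$. Let $f^0$ be the coefficient given by an embedding $j$ and a projection $k$. Then $\hat f^0=m_U\circ(k^\vee Tj)$.

Let $h\in\End T$ map $T$ isomorphically onto its subfunctor $A_0$, $E_0$ or $B_0$. For $T=E$ this is possible because the multiplicity spaces of $E_0$ are infinite dimensional. By Proposition \ref{saturated}(i), $\hat f^0\circ(S^\vee hS')$ is a nonzero multiple of an embedding. So $\hat f$ factors through it by some $g\in\End T$, which means
\[
f=(Sg)\circ f^0\circ(hS').
\]
Doing this in every position gives
\[
\Lambda(f_0,\dots,f_n)=\Lambda(g_0,\dots,g_n)\circ\Lambda(f^0_0,\dots,f^0_n)\circ\Lambda(h_0,\dots,h_n)\in\overline H .
\]

Finally we show that the ladders span a dense subspace. Write $A=\bigoplus_aA_a\otimes\Mor(a,-)$, $B=\bigoplus_bb\otimes B_b$ and $E\cong-\otimes M$. Then $F_n(X)$ is the sum over $a,a_1,\dots,a_{n-1},b\in\nabla$ of the spaces
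\[
A_a\otimes M_{a_1}\otimes\dots\otimes M_{a_{n-1}}\otimes B_b\otimes\Mor(1,X\otimes w),
\]
where $w=b\otimes a_{n-1}\otimes\dots\otimes a_1\otimes a^\vee$.

A ladder can map one such summand to another by arbitrary linear maps on the first $n+1$ factors. On the last factor it acts by a morphism $w\to w'$ composed of arbitrary morphisms
\[
b\to b'\otimes S_n,\qquad S_{i+1}\otimes a_i\to a_i'\otimes S_i,\qquad S_1\otimes a^\vee\to a'^\vee .
\]
These composites span $\Mor(w,w')$. Indeed, by duality and semisimplicity every morphism $X_1\otimes X_2\to Y_1\otimes Y_2$ is a sum of composites
\[
X_1\otimes X_2\xrightarrow{s\otimes1}Y_1\otimes S\otimes X_2\xrightarrow{1\otimes t}Y_1\otimes Y_2
\]
with $S$ simple, and one applies this repeatedly. By Yoneda's lemma, $\Mor(w,w')$ gives all maps $\Mor(1,X\otimes w)\to\Mor(1,X\otimes w')$ that are natural in $X$. Since tensor products of operators span a dense subspace, the lemma follows.
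\end{bew}

\begin{theo}\label{main}
Let $\kat$ be a fusion category over an algebraically closed field of characteristic zero.

(i) There are a Hopf algebra $H$ with bijective antipode and a fully faithful tensor functor $F$ from $\kat[\NN]$ to the category of $H$-modules. The modules $V_{n,a}=F_n(a)$, $n\ge1$, $a\in\nabla$, are simple, pairwise inequivalent and of countably infinite dimension. They satisfy {\rm(\ref{fusion})} with the $6j$-symbols of $\kat$.

(ii) If $\kat$ is unitary, there are a compact quantum group with Hopf $*$-algebra $H$ and a fully faithful unitary tensor functor $F$ from $\kat[\NN]$ to the $*$-representations of $H$ on separable Hilbert spaces. In particular the $V_{n,a}$ are irreducible and pairwise inequivalent.
\end{theo}
\begin{bew}
Lemma \ref{modules} gives the tensor functor. By Lemma \ref{dense}, for fixed $n$ the $V_{n,a}$ are irreducible, pairwise inequivalent, and have only scalar endomorphisms.

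The trivial crossing twisted by a scalar $\lambda$ gives an element of $H$ that acts in degree $n$ as $\lambda^n$. Taking $\lambda$ of infinite order shows that there are no intertwiners between different degrees. As $\kat$ is semisimple, $F$ is fully faithful.
\end{bew}

For a braiding $\Psi$ on $\kat$ put
\[
\check R:=c^{-1}\circ F_{m+n}(\Psi_{X,Y})\circ c:F_m(X)\otimes F_n(Y)\to F_n(Y)\otimes F_m(X).
\]

\begin{kor}\label{yb}
Let $\kat$ be braided, $X\in\nabla$ and $V=F_1(X)$. Then $\check R\in\End_H(V\otimes V)$ solves the Yang--Baxter equation. As a representation of the braid group $B_n$ and of $H$,
\[
V^{\otimes n}\cong\bigoplus_{a\in\nabla}\Mor(a,X^{\otimes n})\otimes V_{n,a}.
\]
For a unitary braided category $\check R$ is unitary. In that case $F$ and a unit vector $\xi\in V$ can be chosen so that, for every $\kappa\in B_n$, the Reshetikhin--Turaev invariant of the framed closure of $\kappa$ coloured by $X$ is $d(X)^n\langle\xi^{\otimes n},\kappa\,\xi^{\otimes n}\rangle$.
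\end{kor}
\begin{bew}
$\kat[\NN]$ is braided, so only the last claim needs proof. The module structure of the initial factorization is a freely chosen family of unitaries $\phi_a:B_0\otimes A_0(a)\to a\otimes M$. Choose a unit vector $\xi_0\in A_0(X)$ and an embedding $v:X^\vee\otimes B_0\to M$ with large complement. With a standard solution $\bar r:1\to X\otimes X^\vee$, prescribe
\[
\phi_X(1\otimes\xi_0)=d(X)^{-1/2}(1_X\otimes v)\circ(\bar r\otimes1).
\]
This extends to a unitary because both complements are large.

Let $\xi=A(1_X\otimes b)\xi_0$ for an isometry $b:1\to B_0$. Then
\[
c(u\otimes\xi)=A(1_Y\otimes\eta\otimes1)u\qquad\text{for }u\in A_0(Y\otimes B_0\otimes M^{\otimes(m-1)}),
\]
where $\eta=(1_X\otimes b\otimes1)\circ\phi_X(1\otimes\xi_0)$. For $f\in\End(Y\otimes X)$, compressing $f\otimes1$ by $1_Y\otimes\eta$ gives the normalized partial trace of $f$. By induction
\[
\langle\xi^{\otimes n},F_n(f)\xi^{\otimes n}\rangle=d(X)^{-n}\operatorname{tr}f\qquad\text{for }f\in\End X^{\otimes n}.
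\]
For a braid, this trace is the invariant in question \cite{turaev}.
\end{bew}

For the Fibonacci anyon no finite dimensional Yang--Baxter operator gives such a decomposition \cite{rw}.

We come to gauge symmetry, the purpose for which weak quasi Hopf algebras were introduced. Let $\kat$ be a unitary braided fusion category of localized endomorphisms of an algebra of observables $\mathcal A\subset B(\mathcal H_0)$, with the statistics operators as its braiding \cite{haag}. The field construction of \cite{ms} can be applied to our functor.

\begin{kor}
There is a Hilbert space, containing all sectors of $\kat$, with commuting representations of $\mathcal A$ and $H$ and with bounded fields $\psi_\rho(v)$, linear in $v\in F_1(\rho)$, such that
\begin{gather*}
\psi_\rho(v)^*\psi_\rho(v')=\langle v,v'\rangle,\qquad \psi_\rho(v)\,x=\rho(x)\,\psi_\rho(v),\\
h\,\psi_\rho(v)=\textstyle\sum\psi_\rho(h_{(1)}v)\,h_{(2)}
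\end{gather*}
for $x\in\mathcal A$, $h\in H$. If $\Psi_{\rho,\sigma}=1$, as for suitably ordered spacelike separated charges, then in orthonormal bases
\[
\psi_\rho(v_i)\psi_\sigma(w_j)=\sum_{k,l}\check R^{kl}_{ij}\,\psi_\sigma(w_k)\psi_\rho(v_l)
\]
with a unitary matrix of complex numbers.
\end{kor}
\begin{bew}
Put $V_{0,1}=\mathbb C$ and $V_{0,a}=0$ for $a\ne1$. On $\bigoplus_{n\ge0,a}\mathcal H_0\otimes V_{n,a}$ let $x\in\mathcal A$ act by $a^\vee(x)\otimes1$, and let $H$ act on the second factor. For $v\in F_m(\rho)$ and $w\in V_{n,a}$ define
\[
\psi_\rho(v)(\zeta\otimes w)=\sum_{b,t}\tilde t\zeta\otimes F_{m+n}(t^*)\,c(v\otimes w).
\]
Here $t:b\to\rho a$ runs through orthonormal bases, and $\tilde t:a^\vee\to b^\vee\rho$ is its normalized Frobenius transform.

The $\tilde t$ are orthonormal intertwiners, which gives the first two relations. The third is Lemma \ref{modules}. As in Lemma \ref{regular}, the transform is natural and multiplicative. Hence $T\psi_\rho(v)=\psi_{\rho'}(F(T)v)$ for $T:\rho\to\rho'$, and $\psi_\rho(v)\psi_\sigma(w)=\psi_{\rho\sigma}(c(v\otimes w))$. Apply $T=\Psi_{\rho,\sigma}$ to this product.
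\end{bew}

\subsection{Questions of necessity and uniqueness}\label{sharp}

\begin{bem}
If some Frobenius--Perron dimension of $\kat$ is not an integer, then neither the grading nor the infinite dimension can be dropped from Theorem \ref{main}.
\end{bem}
\begin{bew}
Suppose an ungraded functor has associative isomorphisms $c$ and $V=F(1)\ne0$. We use Isbell's argument \cite[VII.1]{maclane}. For $f\in\End V$ put $l(f)=c(f\otimes1)c^{-1}$ and $r(f)=c(1\otimes f)c^{-1}$. Associativity gives $l^2=l$ and $r^2=r$. Both maps are injective, so $l=r=\id$. Their images commute, hence $\dim V=1$. So $F$ preserves the unit and duals, and $X\mapsto\dim F(X)$ is a positive integer valued character of the fusion ring.

If instead $F$ is graded with nonzero finite dimensional values, then $X\mapsto\dim F_1(X)/\dim F_1(1)$ is a positive rational character, because $F_1(X)\otimes F_1(Y)\cong F_1(X\otimes Y)\otimes F_1(1)$.

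The only positive character is the Frobenius--Perron dimension, and its values are algebraic integers \cite[\S3.3]{egno}. In both situations they would be integers.
\end{bew}

\begin{bem}
The Hopf algebra $H$ depends on many choices. However, its closure $\KK\times\prod_{n,a}\End V_{n,a}$, with the coproduct induced by $c$, is unique up to a Drinfeld twist.
\end{bem}
\begin{bew}
Let $F,\tilde F$ be two functors as in the theorem. All their values on simple objects have the same dimension, so we may identify $F_n=\tilde F_n$. The two coproducts are then conjugate under $c^{-1}\circ\tilde c$. This is a 2-cocycle because both $c$ and $\tilde c$ are associative.
\end{bew}

The algebra $H$ has many representations besides the $V_{n,a}$, and the matrices $\check R$ are defined only on the subcategory $\kat[\NN]$. We do not know whether $H$ can be chosen finitely generated.

\end{document}
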